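\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dequ}{=_{\mathrm{d}}}

\allowdisplaybreaks

\begin{document}

\title[Random recursive trees in lattice norms]{Random recursive trees: Strong limits and exact rates in every lattice norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The relative subtree sizes of a random recursive tree are known to converge almost surely, node by node, to the
Doob-Martin limit. We show that they converge in any given lattice norm if and only if the limit lies in the closure of
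the finitely supported functions. We determine the order of the error up to universal constants, in probability and, for
regularly varying normalizations of index less than $1/2$, almost surely. The central limit theorem holds if and only if
its Gaussian limit lies in the same space, and it then comes with a compact law of the iterated logarithm. No moment
assumptions are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Start with a single node and let further nodes arrive one at a time, each becoming the youngest child of a uniformly
chosen earlier node. If we keep the order of siblings but not the arrival times we obtain the Harris chain
$(X_n)_{n\in\bN}$ of random recursive trees. We identify $X_n$ with the function that assigns to each potential node $u$
the proportion $X_n(u)$ of the $n$ nodes that lie in the subtree rooted at $u$.

Evans, Gr\"ubel and Wakolbinger~\cite{EGW} determined the Doob-Martin compactification of this chain. The main theorem of
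Gr\"ubel and Michailow~\cite[Theorem~1]{GM} states that $X_n(u)\to X_\infty(u)$ almost surely for each $u$, and it
expresses the limit through the input of an algorithm that generates the trees. The limit reappears in Janson's
description of recursive trees as split trees~\cite{Janson}, S\'enizergues~\cite{Sen} extended the convergence to
weighted recursive trees, and Zhang~\cite{Zhang} treats the Martin boundary for unordered trees. For binary search trees,
Gr\"ubel~\cite{Gr14} used vector-valued martingales to prove convergence in the norms
$\sum_k\rho^k\max_{|u|=k}|f(u)|$ with $\rho$ below a critical value. A central limit theorem with mixed Gaussian limit for
the subtree sizes of binary trees is given in~\cite{Gr23}. For second order results on a single functional, the path
length, see~\cite{Nei,GK,Sulz}.

Convergence at each node does not control functionals that involve all nodes, and in~\cite{GM} each such functional
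requires its own martingale calculation. We therefore ask in which norms $X_n\to X_\infty$ holds, and how fast. We treat
all lattice norms, meaning norms that are monotone in $|f|$, and obtain three results. First, norm convergence holds
whenever $X_\infty$ can be approximated by finitely supported functions at all (Theorem~\ref{thm:slln}). Second, with $G$
the mixed Gaussian process of the nodewise central limit theorem, the error $\|X_n-X_\infty\|$ has the order of
\begin{equation}\label{eq:rn}
  r_n:=E\Bigl[\,\bigl\|\min\bigl(X_\infty,\,n^{-1/2}|G|\bigr)\bigr\|\;\Big|\;X_\infty\Bigr],
\end{equation}
with constants that do not depend on the norm (Theorems~\ref{thm:size} and~\ref{thm:as}). Third, the central limit theorem
and the law of the iterated logarithm hold whenever $G$ can be approximated by finitely supported functions
(Theorem~\ref{thm:clt}).

Section~\ref{sec:limit} contains the setting and the strong law, and Section~\ref{sec:error} deals with the error. In
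Section~\ref{sec:lp} we make the conditions explicit for weighted $\ell^p$-norms, critical cases included.

\section{The limit tree in a lattice norm}\label{sec:limit}
We recall the construction from~\cite{GM}, define the class of norms, and describe the limit conditionally on a finite
tree. After listing the inequalities that we take from the literature we prove the strong law. The letters $c$ and $C$
denote positive absolute constants that may change from line to line; other dependencies are shown by a subscript.

\subsection{Harris trees and their limit}
Let $\bV=\bN^\star$ be the set of finite words of natural numbers. The root is the empty word, $ui$ is the $i$th child of
$u$, $|u|$ is the length of $u$, and $|u|_1$ is the sum of its letters. Let $\eta_0=0$ and let $\eta_1,\eta_2,\ldots$ be
independent and uniform on $(0,1)$. The root has label $\eta_0$, and the node with label $\eta_n$ becomes the next child of
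the existing node with the largest label below $\eta_n$. If $u$ has label $\eta_n$ we put $I(u)=[\eta_n,\eta')$, where
$\eta'$ is the smallest of $\eta_1,\ldots,\eta_{n-1},1$ that exceeds $\eta_n$. By~\cite[Theorem~1]{GM} and its proof this
generates the Harris chain, and
\begin{equation}\label{eq:emp}
  X_n(u)=\frac1n\,\#\{0\le i<n:\eta_i\in I(u)\}\;\to\;X_\infty(u)=|I(u)|\quad\text{almost surely.}
\end{equation}
By~\cite[Theorem~3]{GM} there are independent uniform variables $\xi_u$, $u\ne\emptyset$, with
\begin{equation}\label{eq:gem}
  X_\infty(ui)=X_\infty(u)\,\xi_{ui}\prod_{l<i}(1-\xi_{ul}).
\end{equation}
In particular $E\sum_{|u|=k}X_\infty(u)^q=q^{-k}$ for $q>0$. Taking $q=2$ we see that only finitely many values of
$X_\infty$ exceed a given positive number.

The intervals $I(u1),I(u2),\ldots$ fill $I(u)$ from right to left, so $X_\infty$ determines all the intervals. Let $B$ be a
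Brownian bridge independent of the trees, and let $G(u)$ be its increment over $I(u)$. Given $X_\infty$, the process $G$
is centred Gaussian and $G(u)$ has variance $X_\infty(u)(1-X_\infty(u))$. We write $E_B$ for integration over the Gaussian
variables only, and we put $\Delta_n:=X_n-X_\infty$.

\subsection{Lattice norms}
By a \emph{lattice norm} we mean an absolutely homogeneous and subadditive map $\|\cdot\|:\bR^\bV\to[0,\infty]$ such that
\begin{itemize}
\item[(N1)] $|f|\le|g|$ implies $\|f\|\le\|g\|$,
\item[(N2)] $\|f\|=\sup\{\|f1_F\|:F\subset\bV\text{ finite}\}$,
\item[(N3)] $0<\|1_{\{u\}}\|<\infty$ for all $u\in\bV$.
\end{itemize}
Examples are the weighted $\ell^p$-norms, mixed norms such as those of~\cite{Gr14}, and suprema of weighted sums of $|f|$
along paths. Let $\|f\|_{>k}$ be the norm of the restriction of $f$ to $\{u:|u|_1>k\}$. The closure of the finitely supported
functions is the separable Banach space
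\begin{equation*}
  \bL:=\bigl\{f\in\bR^\bV:\ \|f\|_{>k}\to0\text{ as }k\to\infty\bigr\}.
\end{equation*}
None of our estimates uses the positivity in (N3), so they also apply to the seminorms $\|\cdot\|_{>k}$.

A change of finitely many $\xi_u$ in~\eqref{eq:gem} multiplies $X_\infty$ by a function that is bounded away from $0$ and
$\infty$. By Kolmogorov's zero-one law the events $\{X_\infty\in\bL\}$ and $\{\|X_\infty^s\|<\infty\}$, $s>0$, therefore have
probability $0$ or $1$.

\subsection{A decomposition in continuous time}\label{subsec:yule}
We use the classical embedding into a Yule process; see e.g.~\cite{Pittel}. For $u\neq\emptyset$ let $\bar u$ be the next
older sibling of $u$, or its parent if $u$ is a first child. The edges $(\bar u,u)$ make $\bV$ a tree in which each node has
at most two successors and $u$ belongs to generation $|u|_1$. The words `path' and `generation' will refer to this binary
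structure, and $v\preceq u$ means that $v$ lies on the path from the root to $u$.

Let the waiting times $\omega_u$, $u\ne\emptyset$, be independent standard exponential variables. Define birth times by
$t_\emptyset=0$ and $t_u=t_{\bar u}+\omega_u$. The process $T_t:=\{u:t_u\le t\}$, with natural filtration $(\cF_t)$, has the
Harris chain as its jump chain, and this chain is independent of the size process $n(t):=\#T_t$. The limit
$W=\lim e^{-t}n(t)$ is standard exponential. Given $W$, the process $n(t)-1$ is a unit rate Poisson process evaluated at
$W(e^t-1)$; see~\cite{Kendall}. We put
\begin{equation*}
  \Gamma_t:=e^tW,\qquad N_t:=n(t)X_{n(t)},\qquad S_t:=\Gamma_tX_\infty .
\end{equation*}
Then
\begin{equation}\label{eq:SN}
  S_t-N_t=\bigl(\Gamma_t-n(t)\bigr)X_\infty-n(t)\Delta_{n(t)},
\end{equation}
and by the law of the iterated logarithm for the Poisson process, almost surely
\begin{equation}\label{eq:kendall}
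  |\Gamma_t-n(t)|\le2\sqrt{n(t)\log t}\quad\text{for all large }t.
\end{equation}

Let $\tau$ be a fixed time or the birth time of the $n$th node. The \emph{clan} of $v\in T_\tau$ consists of all $u\in\bV$
whose longest prefix in $T_\tau$ is $v$. After time $\tau$ the clans grow as independent copies of the whole process. With
$x_v$ the indicator function of the set of prefixes of $v$, including $v$, this gives
\begin{equation}\label{eq:dec}
  N_\tau=\sum_{v\in T_\tau}x_v,\qquad S_\tau=\sum_{v\in T_\tau}\zeta_v(x_v+\mu_v),\qquad
  \Gamma_\tau=\sum_{v\in T_\tau}\zeta_v .
\end{equation}
Here $\zeta_v$ is the copy of $W$ for the clan of $v$, and $\mu_v$ is the corresponding copy of $X_\infty$, set to zero at $v$
and outside the clan. Given $\cF_\tau$, all $\zeta_v$ and $\mu_v$ are independent, and the $\zeta_v$ are standard exponential.
The ratios $D_v:=\zeta_v/\Gamma_\tau$ are the lengths of the spacings between the labels. They are uniformly distributed on
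the simplex and independent of $\Gamma_\tau$.

\subsection{Some inequalities}
Let $Y$ be a finite-dimensional random vector with a log-concave distribution. For every seminorm,
\begin{gather}
  P\bigl(\|Y\|\ge\|EY\|\bigr)\ge1/e,\label{eq:grun}\\
  E\|Y\|^q\le C_q(E\|Y\|)^q,\qquad P\bigl(\|Y\|<\delta E\|Y\|\bigr)\le C\delta\qquad(q,\delta>0).\label{eq:lc}
\end{gather}
The first is Gr\"unbaum's inequality~\cite{Grunbaum}, in the form of~\cite[Lemma~5.4]{LV}, applied to a functional that
norms $EY$. The other two are due to Borell~\cite{Borell} and Lata{\l}a~\cite{Latala}.

For finite sums in a separable Banach space we need three facts.
\begin{itemize}
\item[(S1)] Suppose that $(\alpha_i)$ and $(\beta_i)$ are sequences of independent symmetric real variables with
$P(|\alpha_i|>t)\ge\delta P(|\beta_i|>t)$ for all $i$ and all $t>0$, where $0<\delta\le1$. Then
$E\|\sum\alpha_iz_i\|\ge\delta E\|\sum\beta_iz_i\|$ for all vectors $z_i$; see~\cite[Lemma~4.6]{LT}.
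\item[(S2)] If $Y_i\ge0$ are independent elements of $\bL$ and $P(\|\sum Y_i\|>t)\le1/32$, then
$E\|\sum Y_i\|^2\le32(t^2+E\max\|Y_i\|^2)$. This is Hoffmann-J{\o}rgensen's inequality~\cite[Proposition~6.8]{LT}.
\item[(S3)] Let $Y_i$ be independent and centred, let $q>2$, and let $\sigma^2$ be the supremum of $\sum Ef(Y_i)^2$ over
the linear functionals $f$ of norm at most $1$. Then, for $x>0$,
\begin{equation*}
  P\Bigl(\bigl\|\textstyle\sum Y_i\bigr\|\ge2E\bigl\|\sum Y_i\bigr\|+x\Bigr)
  \le\exp\bigl(-x^2/(3\sigma^2)\bigr)+C_q\,x^{-q}\sum E\|Y_i\|^q .
\end{equation*}
This is the Fuk-Nagaev inequality of Einmahl and Li~\cite[Section~3]{EL}.
\end{itemize}
Finally, for a filtration $(\cA_k)$ and nonnegative variables $Z_k$, not necessarily adapted,
\begin{equation}\label{eq:bc}
  \sum_kZ_k<\infty\quad\text{almost surely on}\quad\Bigl\{\sum_kE[Z_k|\cA_k]<\infty\Bigr\}.
\end{equation}
Indeed, the sum of those $Z_k$ for which $\sum_{i\le k}E[Z_i|\cA_i]\le R$ has mean at most $R$.

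\subsection{The strong law}
The first result extends the convergence in~\eqref{eq:emp} to every lattice norm for which this is possible.

\begin{theorem}\label{thm:slln}
Let $\|\cdot\|$ be a lattice norm.

\emph{(a)} For all $t>0$ we have $P(\sup_n\|X_n\|>t)\le e\,P(\|X_\infty\|>t)$.

\emph{(b)} If $P(X_\infty\in\bL)=1$, then $\|X_n-X_\infty\|\to0$ almost surely, and also in $L^q$ for each $q>0$ with
$E\|X_\infty\|^q<\infty$. Otherwise $\inf_n\|X_n-X_\infty\|>0$ almost surely.
\end{theorem}

\begin{proof}
Let $T$ be the node set of $X_n$. By~\eqref{eq:dec} we have $X_\infty1_T=\sum_vD_vx_v$. Given $X_1,\ldots,X_n$ this vector is
log-concave with mean $X_n$. By (N1) and~\eqref{eq:grun} the conditional probability of $\|X_\infty\|\ge\|X_n\|$ is at least
$1/e$. Part (a) follows on decomposing according to the first $n$ with $\|X_n\|>t$.

If $X_\infty\in\bL$ almost surely, then (a) shows that $\sup_n\|X_n\|_{>k}\to0$ in probability as $k\to\infty$. By
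monotonicity this holds almost surely, and together with~\eqref{eq:emp} it gives norm convergence. Part (a) also supplies a
majorant for the convergence in $L^q$. In the remaining case $X_\infty\notin\bL$ almost surely, so that $X_\infty$ has
positive distance from the finitely supported functions.
\end{proof}

The martingale argument of~\cite{Gr14} does not reach this generality. Consider the supremum norm with weight $(5/2)^k$ at
the word $u_k$ consisting of $k$ ones, and weight $1$ elsewhere. As $X_\infty(u_k)=e^{-k+o(k)}$, the theorem applies. But
$E[X_\infty(u_k)|X_1,\ldots,X_n]$ is of order $2^{-k}$ as $k\to\infty$, so every term of the martingale has infinite norm.

Condition (N1) cannot be dropped. For the norm
$\sup_u|f(u)|+\sup_k3^k|f((k))-\sum_{i\le k}f((k,i))|$ the limit is in the closure of the finitely supported functions, since
its $k$th term is $3^ke^{-2k+o(k)}$. When the node $(k)$ is born we have $n=e^{k+o(k)}$, and the $k$th term for $X_n$ is
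$3^k/n$, which tends to infinity.

\section{The error term}\label{sec:error}
If $\|X_\infty\|=\infty$ then $\|\Delta_n\|=\infty$ for all $n$. Up to the end of Section~\ref{subsec:as} we therefore assume that
$\|X_\infty\|<\infty$ almost surely. The sequence $(r_n)$ in~\eqref{eq:rn} is nonincreasing, and by Jensen's inequality
\begin{equation}\label{eq:jensen}
  r_n\ge c\,\bigl\|X_\infty1\{X_\infty\le2/n\}\bigr\|\quad\text{for }n\ge4 .
\end{equation}
We first compare $\|\Delta_n\|$ and $r_n$ for a single $n$. To pass to the whole sequence we need a substitute for a moment
condition, which the birth times provide.

\subsection{Trees of fixed size}
Let $\zeta,\zeta'$ be standard exponential, $g$ standard normal and $\chi$ a random sign, all independent. The link between
$\Delta_n$ and $G$ is the classical identity
\begin{equation}\label{eq:laplace}
  \zeta-\zeta'\ \dequ\ \chi\zeta\ \dequ\ \sqrt{2\zeta}\,g ;
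\end{equation}
all three variables have the characteristic function $1/(1+t^2)$.

\begin{theorem}\label{thm:size}
\emph{(a)} For each $\varepsilon>0$ there is a $\lambda\ge1$, depending on $\varepsilon$ only, such that
\begin{equation*}
  P\bigl(r_n/\lambda\le\|X_n-X_\infty\|\le\lambda r_n\bigr)\ge1-\varepsilon\quad\text{for all }n\ge\lambda .
\end{equation*}
This also holds conditionally on $\cF_t$, with $n=n(t)$, on the event $\{n(t)\ge\lambda\}$.

\emph{(b)} For all $q>0$ and all $n\ge C$ we have $C_q^{-1}Er_n^q\le E\|X_n-X_\infty\|^q\le C_qEr_n^q$.
\end{theorem}

\begin{proof}
We use~\eqref{eq:dec}, with $T=T_\tau$, $n=\#T$ and $\Gamma=\Gamma_\tau$, and we condition throughout on $\cF_\tau$ and on all
$\mu_v$. Put $y_v=x_v+\mu_v$ and $z_v=y_v-X_n$. These vectors have finite norm, and
\begin{equation*}
  X_\infty=\sum_vD_vy_v,\qquad -\Delta_n=\sum_vD_vz_v,\qquad y_v-X_\infty=z_v+\Delta_n .
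\end{equation*}
With independent signs $\chi_v$, the formula $\Psi(h)=E_\chi\|\sum_v\chi_vh_vz_v\|$ defines a seminorm on $\bR^T$ that is
monotone in each $|h_v|$. Let $m=E\Psi(\zeta)$. We show that both $\|\Delta_n\|$ and $r_n$ are of order $m/n$.

\smallbreak
\emph{The error.} As $\Gamma$ and $D$ are independent, $nE\|\Delta_n\|=E\|\sum\zeta_vz_v\|$. By~\eqref{eq:laplace} this is at least
$m/2$. On $T$ we have $\sum z_v=0$, so that $\sum\zeta_vz_v$ agrees there with $\sum(\zeta_v-1)z_v$, whose mean norm is at most $m$
by Jensen's inequality and~\eqref{eq:laplace}. Outside $T$ the $z_v$ have disjoint supports, so that signs are irrelevant there.
Hence $m/2\le nE\|\Delta_n\|\le2m$. Let $0<\delta<1$. Since $\Delta_n$ is log-concave, \eqref{eq:lc} gives
\begin{equation}\label{eq:err}
  E\|\Delta_n\|^q\le C_q(m/n)^q,\qquad P\bigl(\delta m\le n\|\Delta_n\|\le m/\delta\bigr)\ge1-C\delta .
\end{equation}

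\smallbreak
\emph{An upper bound for $r_n$.} Write $B(x)=H(x)-xH(1)$ with a Brownian motion $H$, and let $\sqrt{D_v}\,g_v$ be the increment
of $H$ over the spacing that belongs to $v$. This spacing meets $I(u)$ in a set of length $D_vy_v(u)$. Therefore
\begin{equation}\label{eq:G}
  G=\sum_v\sqrt{D_v}\,g_v\,(y_v-X_\infty)+G',
\end{equation}
where, given the tree process, the $g_v$ are independent standard normals and $G'$ is a centred Gaussian process that is
independent of them and vanishes on $T$. In~\eqref{eq:rn} we bound the minimum by $n^{-1/2}|G|$ on $T$ and by
$X_\infty=|\Delta_n|$ outside $T$. As $\sum\sqrt{D_v}g_v$ is standard normal, we obtain
\begin{equation*}
  r_n\le2\|\Delta_n\|+n^{-1/2}E_B\Bigl\|\sum\sqrt{D_v}\,g_vz_v\Bigr\| .
\end{equation*}
For $q\ge2$, by~\eqref{eq:laplace} and~\eqref{eq:lc},
\begin{equation*}
  E\Bigl\|\sum\sqrt{D_v}\,g_vz_v\Bigr\|^q=\frac{E\|\sum\sqrt{\zeta_v}\,g_vz_v\|^q}{E\Gamma^{q/2}}\le C_q\,m^qn^{-q/2}.
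\end{equation*}
Hence $Er_n^q\le C_q(m/n)^q$, first for $q\ge2$ and then for all $q>0$.

\smallbreak
\emph{A lower bound for $r_n$.} Let $g_v'=g_v1\{g_v^2\le\zeta_v\}$ and $L=\sum\sqrt{D_v}\,g_v'(y_v-X_\infty)$. Then
\begin{equation*}
  |L|\le\sqrt\Gamma\sum_vD_v(y_v+X_\infty)=2\sqrt\Gamma\,X_\infty .
\end{equation*}
The variables $2g_v'-g_v$ are again independent standard normals. By~\eqref{eq:G}, $\tilde G:=2L-G$ thus has the same law as $G$,
given the tree process. From $|L|\le\max(|G|,|\tilde G|)$ we get
\begin{equation*}
  |L|\le\bigl(2\sqrt\Gamma+\sqrt n\bigr)\Bigl(\min\bigl(X_\infty,n^{-1/2}|G|\bigr)+\min\bigl(X_\infty,n^{-1/2}|\tilde G|\bigr)\Bigr).
\end{equation*}
In view of $\sqrt\Gamma L=\sum\sqrt{\zeta_v}\,g_v'(z_v+\Delta_n)$ it follows that
\begin{equation}\label{eq:Phi}
  \Phi:=E_B\Bigl\|\sum\sqrt{\zeta_v}\,g_v'z_v\Bigr\|\le2\sqrt\Gamma\bigl(2\sqrt\Gamma+\sqrt n\bigr)r_n+\sqrt\Gamma\,\|\Delta_n\| .
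\end{equation}
For fixed $\zeta_v\ge\delta$ and $0<t<\zeta_v/2$, the event $\{\sqrt{\zeta_v}|g_v'|>t\}$ contains $\{t<g_v^2\le t+\delta/2\}$, which
has probability at least $c\delta e^{-2t}$. With $\zeta'$ an independent copy of $\zeta$, we may therefore apply (S1) with the
comparison variables $\frac12\chi_v\min(\zeta_v,\zeta_v')1\{\zeta_v\ge\delta\}$. As $\Psi(1,\ldots,1)\le m$, this gives
\begin{equation*}
  \Phi\ge c\delta\bigl(E_{\zeta'}\Psi(\min(\zeta,\zeta'))-\delta m\bigr).
\end{equation*}
Now $\min(\zeta,\zeta')\dequ\zeta/2$, so by Markov's inequality and~\eqref{eq:lc},
\begin{equation*}
  P\bigl(E_{\zeta'}\Psi(\min(\zeta,\zeta'))<2\delta m\bigr)\le2P\bigl(\Psi(\zeta)<8\delta m\bigr)\le C\delta .
\end{equation*}
Further, $P(\Gamma>2n)\le1/n$. With~\eqref{eq:err} and~\eqref{eq:Phi} we arrive at
\begin{equation*}
  P\Bigl(11\,nr_n\ge c\delta^2m-\frac{\sqrt2\,m}{\delta\sqrt n}\Bigr)\ge1-C\delta-\frac1n .
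\end{equation*}
For $n\ge C\delta^{-6}$ this means that $nr_n\ge c\delta^2m$ with probability at least $1-C\delta$.

Part (a) follows on choosing $\delta$ small in terms of $\varepsilon$. With a fixed small $\delta$ we see that both
conditional $q$th moments are comparable to $(m/n)^q$, which gives (b).
\end{proof}

\subsection{A summability property of the birth times}
For $1/2\le\alpha\le1$ we call a measurable function $a:[0,\infty)\to(0,\infty)$ an \emph{$\alpha$-scale} if, for some $\kappa\in(0,1]$,
\begin{equation}\label{eq:scale}
  \kappa e^{\alpha s}\le a(t+s)/a(t)\le e^s\quad\text{for all }s,t\ge0 .
\end{equation}
We fix $K:=420$; all that matters is that $K$ is an absolute constant.

\begin{lemma}\label{lem:sum}
Let $a$ be an $\alpha$-scale, let $w_u\ge0$, $u\in\bV$, be arbitrary deterministic weights, and put
$\hat w_v:=\sup_{u\succeq v}e^{-2(|u|_1-|v|_1)}w_u$. If $\sup_uw_u/a(t_u)<\infty$ with positive probability, then
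\begin{equation*}
  \sum_{v\in\bV}\bigl(\hat w_v/a(t_v)\bigr)^K<\infty\quad\text{almost surely.}
\end{equation*}
\end{lemma}

The idea is that a node which comes close to a bound can be pushed beyond it, at a polynomial cost in probability, by
shortening the last waiting times on its path.

\begin{proof}
The hypothesis concerns a tail event of the waiting times, so it holds almost surely. Suppose that $v$ is the first node, in an
enumeration by generations, with $\hat w_v>La(t_v)$. Choose $u\succeq v$ with $w_u>Le^{2d}a(t_v)$, where $d=|u|_1-|v|_1$. With
conditional probability at least $1/2$ we have $t_u-t_v\le2d$, and then $w_u>La(t_u)$. Thus $\sup_v\hat w_v/a(t_v)<\infty$ almost
surely. As we may rescale the weights, it suffices to prove summability on the event
$\Omega_0:=\{\hat w_v\le a(t_v)\text{ for all }v\}$.

\smallbreak
\emph{Windows.} A window is a triple $\pi=(v,s,i)$ with $v\in\bV$, integers $s\ge1$ and $i\ge0$, and length $\ell=2^is\le|v|_1$. We
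identify it with the last $\ell$ nodes on the path to $v$, and we put $k(\pi)=|v|_1-\ell$. Let $\cA_k$ be generated by the
$\omega_u$ with $|u|_1\le k$. Let $A_i=A_i(v,s)$ be $50$ times the average waiting time in the window. Then
\begin{equation}\label{eq:slow}
  P(A_i<2)\le(\ell/25)^\ell/\ell!\le9^{-\ell}.
\end{equation}
Define
\begin{equation*}
  \psi_\pi:=\bigl(\min(A_i,2)-\max(1,A_0,\ldots,A_{i-1})\bigr)^+ .
\end{equation*}
For fixed $v$ and $s$ the sum $\sum_i\psi_\pi$ telescopes. It is at most $1$, with equality if some $A_i\ge2$. To \emph{stretch}
$\pi$ means to divide all its waiting times by $q_i:=1-2^{-i-1}$. Let $\psi_\pi^*$ be the value of $\psi_\pi$ after stretching. Then
$\psi_\pi^*\le\psi_\pi+2^{-i}$, so that $\sum_i\psi_\pi^*\le3$. Put
\begin{equation*}
  I_\pi:=8^{-s}\psi_\pi1\{\kappa\hat w_v>e^{-s/200}a(t_v)\},\qquad J_\pi:=4^{-s}\psi_\pi^*1\{\hat w_v>a(t_v)\},
\end{equation*}
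and $p_\pi:=E[J_\pi|\cA_{k(\pi)}]$. If $\psi_\pi^*>0$ then $A_i/q_i>1$, so stretching increases $t_v$ by at least
$(1-q_i)\ell/50=s/100$. It then multiplies $a(t_v)$ by at least $\kappa e^{s/200}$. Hence the stretched value of $I_\pi$ is at most
$2^{-s}J_\pi$. The law of the stretched waiting times has density at least $q_i^\ell\ge2^{-s}$ with respect to the original law.
Consequently,
\begin{equation}\label{eq:IJ}
  E[I_\pi|\cA_{k(\pi)}]\le p_\pi .
\end{equation}

Let $J_{v,h}$ be the sum of the $J_\pi$ over the windows that end in $v$ and have length greater than $h\ge0$. We claim that
\begin{equation}\label{eq:decay}
  E\bigl[J_{v,h}\bigm|\text{all waiting times but the last $h$ on the path to }v\bigr]\le2\cdot3^{-h}.
\end{equation}
The terms with $s>h$ contribute at most $3\sum_{s>h}4^{-s}=4^{-h}$. For $s\le h$ let $i_0$ be maximal with $2^{i_0}s\le h$. If
$\psi^*_\pi>0$ for some $i>i_0$ then $A_{i_0}<2$. This event depends on the last $h$ waiting times only, and by~\eqref{eq:slow} its
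probability is at most $9^{-h/2}$. Summing over $s$ gives~\eqref{eq:decay}.

\smallbreak
\emph{A second moment bound.} We show that $\sum_\pi p_\pi<\infty$ almost surely on $\Omega_0$. By~\eqref{eq:decay} the sums
$P_k:=\sum_{k(\pi)=k}p_\pi$ are finite. For $R>0$ choose $\cA_k$-measurable $\theta_k\in[0,1]$ such that
$\sum_{k\le l}\theta_kP_k=\min(R,\sum_{k\le l}P_k)$ for all $l$. Write $\theta_\pi=\theta_{k(\pi)}$. Then
$E\sum\theta_\pi J_\pi\le R$, and $Q:=\sum_\pi\theta_\pi(J_\pi-p_\pi)$ converges absolutely.

For two windows with $k(\pi)\le k(\pi')$, conditioning on $\cA_{k(\pi')}$ gives
\begin{equation*}
  E\,\theta_\pi\theta_{\pi'}(J_\pi-p_\pi)(J_{\pi'}-p_{\pi'})=E\,\theta_\pi\theta_{\pi'}J_\pi(J_{\pi'}-p_{\pi'}).
\end{equation*}
This vanishes if the windows are disjoint, by conditional independence, and it is always at most
$E\,\theta_\pi\theta_{\pi'}J_\pi J_{\pi'}$. The latter bound is symmetric, so we may now order each intersecting pair such that the
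end nodes satisfy $|v'|_1\ge|v|_1$. Let $h$ be the number of nodes on the path to $v'$ that are not on the path to $v$. The last
common node of the two paths belongs to both windows. Hence $\pi'$ has length greater than $h$, and $\theta_\pi J_\pi$ does not
depend on the waiting times of these $h$ nodes. For given $v$ and $h$ there are at most $(h+1)2^h$ choices of $v'$. Using
\eqref{eq:decay} for finite partial sums of $Q$, and then Fatou's lemma, we obtain
\begin{equation*}
  EQ^2\le2\sum_\pi E[\theta_\pi J_\pi]\,\sum_{h\ge0}(h+1)2^h\cdot2\cdot3^{-h}\le36R .
\end{equation*}
On $\Omega_0$ all $J_\pi$ vanish, so $Q=-R$ on $\Omega_0\cap\{\sum p_\pi=\infty\}$. This event thus has probability at most $36/R$,
for every $R$.

\smallbreak
\emph{Conclusion.} By~\eqref{eq:IJ} and~\eqref{eq:bc}, $\sum_\pi I_\pi<\infty$ almost surely on $\Omega_0$. By~\eqref{eq:slow} and
the Borel-Cantelli lemma, for all but finitely many $v$ every window that ends in $v$ and is longer than $|v|_1/2$ has $A_i\ge2$.
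Consider such a $v$ with $\hat w_v>0$, and let $s(v)$ be the least $s\ge1$ with $\kappa\hat w_v>e^{-s/200}a(t_v)$. If
$s(v)\le|v|_1$ then $8^{-s(v)}=\sum_iI_{(v,s(v),i)}$. Otherwise $8^{-s(v)}\le8^{-|v|_1}$. Hence $\sum_v8^{-s(v)}<\infty$. On
$\Omega_0$ we have $\kappa\hat w_v/a(t_v)\le e^{-(s(v)-1)/200}$, and it remains to note that $e^{K/200}>8$.
\end{proof}

\subsection{Almost sure rates}\label{subsec:as}
We now look at the process at integer times $j$, and write $P_j$ and $E_j$ for conditioning on $\cF_j$. Combining blocks with (S3)
is the method used for independent summands in~\cite{EL}; Lemma~\ref{lem:sum} takes the place of the moment assumption made there.

\begin{proposition}\label{prop:block}
Let $a$ be an $\alpha$-scale. Put $\gamma_j=1$ if $\alpha>1/2$ and $\gamma_j=\sqrt{\log j}$ if $\alpha=1/2$. With $n=n(j)$, let
\begin{equation*}
  R_j:=n\min\bigl(r_n,\|\Delta_n\|\bigr)+\sqrt n\,\|X_\infty\| .
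\end{equation*}
Then, almost surely on the event $\Omega_a$ that $R_j\le a(j)$ for all large $j$, we have for all large $j$
\begin{align}
  \sup_{j\le t\le j+1}n\|\Delta_{n(t)}\|&\le C\bigl(\gamma_ja(j)+nr_n+\sqrt{n\log j}\,\|X_\infty\|\bigr),\label{eq:up}\\
  nr_n&\le C\gamma_ja(j)+n\|\Delta_n\|.\label{eq:down}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $P(\Omega_a)>0$. All estimates are meant almost surely on $\Omega_a$ and for large~$j$.

\smallbreak
\emph{Conditional bounds.} By~\eqref{eq:SN}, Theorem~\ref{thm:size}\,(a) and Chebyshev's inequality for $\Gamma_j$ we have
$P_j(\|S_j-N_j\|>CR_j)\le1/400$. L\'evy's zero-one law, applied to the events $\{R_i\le a(i)\text{ for all }i\ge k\}$, shows that
$P_j(R_j>a(j))\to0$. Hence
\begin{equation}\label{eq:quant}
  P_j\bigl(\|S_j-N_j\|>Ca(j)\bigr)\le1/200 .
\end{equation}
The restriction of $S_j-N_j$ to $T_j$ is $U_j:=\sum_{v\in T_j}(\zeta_v-1)x_v$. By~\eqref{eq:quant} and~\eqref{eq:lc},
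$E_j\|U_j\|^2\le Ca(j)^2$. Let $w_v:=\|x_v\|$. Jensen's inequality gives $w_v\le CE_j\|U_j\|$ for $v\in T_j$. Taking
$j=\lceil t_v\rceil$ we see that $\sup_vw_v/a(t_v)<\infty$. Lemma~\ref{lem:sum} and~\eqref{eq:scale} now imply
\begin{equation}\label{eq:dj}
  \sum_jd_j<\infty,\qquad\text{where }d_j:=a(j)^{-K}\sum_{v\in T_j}\hat w_v^K .
\end{equation}

\smallbreak
\emph{Nodes inside the tree.} We claim that
\begin{equation}\label{eq:Uj}
  \sum_jP_j\bigl(\|U_j\|\ge C\gamma_ja(j)\bigr)<\infty .
\end{equation}
Apply (S3) with $q=K$ and $x=C\gamma_ja(j)$. The polynomial terms are summable by~\eqref{eq:dj}. The exponential terms involve
$\sigma_j^2=\sup_f\sum_{v\in T_j}f(x_v)^2\le E_j\|U_j\|^2\le Ca(j)^2$, and this suffices if $\alpha=1/2$.

Let $\alpha>1/2$. By (N1) we may assume that the coefficients $f_u$ of $f$ are nonnegative. As $E_j|U_j(u)|\ge c\sqrt{N_j(u)}$, we
have $\sum_uf_u\sqrt{N_j(u)}\le Ca(j)$. Grouping the pairs of prefixes of $v$ by their longer member we get
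\begin{equation*}
  \sum_{v\in T_j}f(x_v)^2\le2\sum_{u\in T_j}f_uN_j(u)f(x_u)\le Ca(j)^2\delta_j,\qquad
  \delta_j:=\max_{u\in T_j}\frac{w_u\sqrt{N_j(u)}}{a(j)} .
\end{equation*}
Given $\cF_{t_u}$ and for $j\ge t_u$, the variable $N_j(u)$ is geometric with mean $e^{j-t_u}$. Since $\alpha>1/2$,
\begin{equation*}
  E\Bigl[\,\sum_{j\ge t_u}\bigl(w_u\sqrt{N_j(u)}/a(j)\bigr)^K\Bigm|\cF_{t_u}\Bigr]\le C_a\bigl(w_u/a(t_u)\bigr)^K .
\end{equation*}
We list the nodes in order of birth and use Lemma~\ref{lem:sum} and~\eqref{eq:bc} to obtain $\sum_j\delta_j^K<\infty$. Thus
$\sum_j\exp(-c/\delta_j)<\infty$, and~\eqref{eq:Uj} follows.

For $t\ge j$ and given $\cF_t$, the vector $U_j$ is log-concave with mean $U_{j,t}:=(e^{j-t}N_t-N_j)1_{T_j}$. The stopping argument
from the proof of Theorem~\ref{thm:slln}, applied to finite sets of times, gives
$P_j(\sup_{t\ge j}\|U_{j,t}\|>x)\le eP_j(\|U_j\|>x)$. On $T_j$ we have $S_t-N_t=e^{t-j}(U_j-U_{j,t})$. Hence~\eqref{eq:Uj}
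and~\eqref{eq:bc} lead to
\begin{equation}\label{eq:inside}
  \sup_{j\le t\le j+1}\|(S_t-N_t)1_{T_j}\|\le C\gamma_ja(j).
\end{equation}

\smallbreak
\emph{Nodes outside the tree.} Let $Y:=(N_{j+1}+S_j1\{S_j>1\})1_{\bV\setminus T_j}$. Its restrictions $Y_v$ to the clans of the
nodes $v\in T_j$ are conditionally independent, nonnegative and finitely supported. Given $\cF_{j+1}$, the restriction of
$eS_j=S_{j+1}$ to $T_{j+1}\setminus T_j$ is log-concave with mean $N_{j+1}1_{\bV\setminus T_j}$. By~\eqref{eq:grun}
and~\eqref{eq:quant},
\begin{equation}\label{eq:Yq}
  P_j\bigl(\|Y\|>Ca(j)\bigr)\le(1+e)/200<1/32 .
\end{equation}
Suppose that the path to $u$ has $d\ge1$ nodes outside $T_j$. Then $t_u-j$ is conditionally a sum of $d$ standard exponentials, and
$S_j(u)$ is $e^{j-t_u}$ times an independent standard exponential. Hence $E_jN_{j+1}(u)^K\le C/d!$ and, for every integer $q\ge K$,
\begin{equation*}
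  E_j\bigl[S_j(u)^K1\{S_j(u)>1\}\bigr]\le E_jS_j(u)^q=q!\,(1+q)^{-d}.
\end{equation*}
With $q=20^K$ we get $(E_jY(u)^K)^{1/K}\le C\,20^{-d}$. All paths to nodes $u\ne v$ in the clan of $v$ leave $T_j$ at the same node
$v^*\in T_j$, and each node serves as $v^*$ for at most two clans. For given $d$ the clan contains at most $2^d$ nodes $u$, and these
satisfy $\|1_{\{u\}}\|\le w_u\le e^{2d}\hat w_{v^*}$. As $2e^2<20$, Minkowski's inequality gives
\begin{equation*}
  \sum_{v\in T_j}E_j\|Y_v\|^K\le Cd_j\,a(j)^K .
\end{equation*}
With~\eqref{eq:Yq} and (S2) we obtain $E_j\|Y\|^2\le Ca(j)^2$. For a functional $f$ of norm at most $1$ we have
$\sum_v|f(Y_v)|\le\|Y\|$, so
\begin{equation*}
  \sum_vE_jf(Y_v)^2\le E_j\bigl[\|Y\|\max_v\|Y_v\|\bigr]\le Cd_j^{1/K}a(j)^2 .
\end{equation*}
Now (S3), applied to the vectors $Y_v-E_jY_v$, bounds $P_j(\|Y\|>Ca(j))$ by $\exp(-cd_j^{-1/K})+Cd_j$. This is summable, so
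$\|Y\|\le Ca(j)$ by~\eqref{eq:bc}.

For $j\le t\le j+1$ we have $|S_t-N_t|\le eY+eS_j1\{S_j\le1\}$ outside $T_j$. By~\eqref{eq:jensen} and $\Gamma_j/n\to1$ the last
function has norm at most $Cnr_n$. Together with~\eqref{eq:inside}, \eqref{eq:SN} and~\eqref{eq:kendall} this proves~\eqref{eq:up}.

\smallbreak
\emph{The reverse bound.} Let $\phi_j:=E_B\|\sum_{v\in T_j}\sqrt{\zeta_v}\,g_vx_v\|$. By~\eqref{eq:G},
\begin{equation*}
  nr_n\le n\|\Delta_n\|+\sqrt{n/\Gamma_j}\;\phi_j+\sqrt n\,\|X_\infty\| .
\end{equation*}
Given the $\zeta_v$, the norm in the definition of $\phi_j$ is at least $c\phi_j$ with probability at least $1/2$,
by~\eqref{eq:lc}. Hence~\eqref{eq:laplace} gives $P_j(\phi_j>x)\le4P_j(\|U_j\|>cx)$. From~\eqref{eq:Uj} and~\eqref{eq:bc} we obtain
$\phi_j\le C\gamma_ja(j)$, and thus~\eqref{eq:down}.
\end{proof}

\begin{theorem}\label{thm:as}
There is an absolute constant $C$ with the following property. Let $\|\cdot\|$ be a lattice norm with $\|X_\infty\|<\infty$ almost
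surely, and let $b:[1,\infty)\to(0,\infty)$ be nondecreasing and regularly varying with index $\beta\in[0,1/2)$. Then, almost surely,
\begin{equation*}
  C^{-1}\limsup_{n\to\infty}b(n)\,r_n\;\le\;\limsup_{n\to\infty}b(n)\,\|X_n-X_\infty\|\;\le\;C\limsup_{n\to\infty}b(n)\,r_n ,
\end{equation*}
where the values $0$ and $\infty$ are allowed.
\end{theorem}

\begin{proof}
Let $\Lambda=\limsup b(n)r_n$ and $\Lambda'=\limsup b(n)\|\Delta_n\|$. For rational $\lambda>0$ put $a(t)=\lambda e^t/b(e^t)$. By
Potter's bounds this is an $\alpha$-scale for any $\alpha\in(1/2,1-\beta)$. With $n=n(j)\sim We^j$ we have
\begin{equation*}
  a(j)\sim\lambda W^{\beta-1}\,n/b(n),\qquad\sqrt{n\log j}=o\bigl(n/b(n)\bigr),\qquad b(n(j+1))/b(n)\to e^\beta .
\end{equation*}
Thus $\Omega_a$ occurs if $\lambda W^{\beta-1}>\min(\Lambda,\Lambda')$. In that case~\eqref{eq:up} gives
$\Lambda'\le C(\lambda W^{\beta-1}+\Lambda)$. Similarly, \eqref{eq:down} and the monotonicity of $(r_n)$ give
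$\Lambda\le C(\lambda W^{\beta-1}+\Lambda')$. If $\min(\Lambda,\Lambda')$ is finite we let $\lambda W^{\beta-1}$ decrease to this
value. Otherwise there is nothing to prove.
\end{proof}

\subsection{Gaussian fluctuations}
At $\beta=1/2$ an iterated logarithm appears. Let
\begin{equation*}
  \cK:=\Bigl\{u\mapsto\int_{I(u)}h(x)\,dx:\ \int_0^1h(x)\,dx=0,\ \int_0^1h(x)^2\,dx\le1\Bigr\}.
\end{equation*}

\begin{theorem}\label{thm:clt}
For a lattice norm the following are equivalent:
\begin{itemize}
\item[(i)] $G\in\bL$ almost surely,
\item[(ii)] $X_\infty\in\bL$ almost surely, and $\sqrt n\,(X_n-X_\infty)$ converges in distribution in $\bL$.
\end{itemize}
If these hold, then $(X_\infty,\sqrt n\,(X_n-X_\infty))$ converges in distribution to $(X_\infty,G)$. Moreover, almost surely the
sequence
\begin{equation*}
  \sqrt{\frac{n}{2\log\log n}}\;(X_n-X_\infty),\qquad n\ge3,
\end{equation*}
is relatively compact in $\bL$, and its set of limit points is $\cK$.
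\end{theorem}

\begin{proof}
By~\eqref{eq:emp}, $\sqrt n\,\Delta_n(u)$ is the increment of the uniform empirical process over $I(u)$, up to a term that tends to
zero uniformly. This process converges in distribution to $B$ and is asymptotically independent of any finite initial part of the
input. Hence the joint convergence holds for finitely many nodes at a time. In particular, a limit in (ii) has the law of $G$,
which proves (i).

Suppose that (i) holds. Given $X_\infty$, the process $G$ is a Gaussian element of $\bL$. By Fernique's theorem and dominated
convergence, $s_k:=(E_B\|G\|_{>k}^2)^{1/2}\to0$ almost surely. As $E_B|G(u)|\ge cX_\infty(u)$ for all but finitely many $u$, it follows
that $X_\infty\in\bL$. For the seminorm $\|\cdot\|_{>k}$ we have $\sqrt n\,r_n\le s_k$. Theorem~\ref{thm:size}\,(a) therefore gives
\begin{equation*}
  \limsup_{n\to\infty}P\bigl(\sqrt n\,\|\Delta_n\|_{>k}>x\bigr)\le\varepsilon+P(\lambda s_k>x)
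\end{equation*}
for all $x,\varepsilon>0$, with $\lambda$ independent of $k$. The left hand side thus tends to zero as $k\to\infty$, and the
finite-dimensional convergence extends to $\bL\times\bL$.

Next we apply Proposition~\ref{prop:block} to $\|\cdot\|_{>k}$ and $a(t)=\lambda e^{t/2}$, for all rational $\lambda>0$. The event
$\Omega_a$ occurs if $\lambda W^{-1/2}>s_k+\|X_\infty\|_{>k}$. By~\eqref{eq:up}, almost surely
\begin{equation}\label{eq:liltail}
  \limsup_{n\to\infty}\sqrt{n/\log\log n}\;\|\Delta_n\|_{>k}\le C\bigl(s_k+\|X_\infty\|_{>k}\bigr).
\end{equation}
Finkelstein's law of the iterated logarithm~\cite{Fink} states that the uniform empirical process, divided by
$\sqrt{2\log\log n}$, is almost surely relatively compact in the supremum norm, with limit points the primitives of the functions
$h$ in the definition of $\cK$. This gives the last assertion for the topology of pointwise convergence on $\bV$. Each $f\in\cK$
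can be written as $E_B[G\int h\,dB]$, so that $\|f\|_{>k}\le s_k$. In view of~\eqref{eq:liltail}, every pointwise convergent
subsequence therefore converges in $\bL$.
\end{proof}

For sums of independent and identically distributed vectors in a general Banach space, the existence of the Gaussian limit does not
imply the central limit theorem, and the latter does not imply the law of the iterated logarithm;
see~\cite[Chapters~8--10]{LT}. Theorem~\ref{thm:clt} is closer to the Chibisov-O'Reilly theorem~\cite{OReilly}, which gives a
criterion of the same kind for the uniform empirical process in weighted supremum norms.

\section{Weighted sequence norms}\label{sec:lp}
For weighted $\ell^p$-norms the Gaussian process can be eliminated from the criteria. For geometric weights they then reduce to
known facts about branching random walks.

\subsection{Arbitrary weights}
We impose no regularity on the weights.

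\begin{corollary}\label{cor:weights}
Let $w:\bV\to(0,\infty)$, $1\le p\le\infty$ and $\|f\|:=\|wf\|_p$.

\emph{(a)} $\|X_n-X_\infty\|\to0$ almost surely if and only if $\|X_\infty\|<\infty$ almost surely.

\emph{(b)} For $0<\beta<1/2$, we have $\|X_n-X_\infty\|=O(n^{-\beta})$ almost surely if and only if
$\|X_\infty1\{X_\infty\le x\}\|=O(x^\beta)$ almost surely as $x\to0$.

\emph{(c)} The conditions of Theorem~\ref{thm:clt} hold if and only if $\|X_\infty^{1/2}\|<\infty$ almost surely.
\end{corollary}

\begin{proof}
Necessity is obvious in (a). In (b) it follows from Theorem~\ref{thm:as} and~\eqref{eq:jensen}, and in (c) from
$\|E_B|G|\|\le E_B\|G\|<\infty$.

For sufficiency let first $p<\infty$. Then $\bL$ consists of all functions of finite norm, which gives (a), and
$E_B\|G\|^p\le C_p\|X_\infty^{1/2}\|^p$ gives (c). In the same way,
\begin{equation*}
  r_n\le C_p\bigl\|\min\bigl(X_\infty,\sqrt{X_\infty/n}\,\bigr)\bigr\|
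  \le C_p\sum_{i\ge0}2^{-i/2}\bigl\|X_\infty1\{X_\infty\le2^i/n\}\bigr\| ,
\end{equation*}
so that (b) follows from Theorem~\ref{thm:as}.

For $p=\infty$ the three conditions say that $\|wX_\infty^s\|_\infty<\infty$, with $s=1$, $s=1-\beta$ and $s=1/2$ respectively.
Let $\tilde w=w^{1/s}$. By Theorem~\ref{thm:slln}\,(a), $\sup_n\|\tilde wX_n\|_\infty<\infty$. Evaluating at the birth of $u$ we see that
$\tilde w_u/n(t_u)$, and hence $\tilde w_ue^{-t_u}$, is bounded in $u$. Lemma~\ref{lem:sum} gives
$\sum_u(\tilde w_ue^{-t_u})^K<\infty$. As $E[(WX_\infty(u))^K|\cF_{t_u}]=K!\,e^{-Kt_u}$, we conclude from~\eqref{eq:bc} that
$\|wX_\infty^s\|_{K/s}<\infty$. So the respective condition holds for the finite exponent $K/s$, whose norm dominates the given one.
\end{proof}

\subsection{Geometric weights}
Let $w_u=\rho^{|u|}$, where $\rho\ge1$ if $p<\infty$ and $\rho>1$ if $p=\infty$. Define
\begin{equation*}
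  \gamma:=\begin{cases}\rho^p/p,&\text{if }\rho^p\le e,\\ e\log\rho,&\text{if }\rho^p>e.\end{cases}
\end{equation*}

\begin{corollary}\label{cor:geo}
\emph{(a)} $\|X_n-X_\infty\|\to0$ almost surely if and only if either $\gamma<1$, or $\gamma=1$ and $p>e$.

\emph{(b)} If $1/2<\gamma<1$, then $\limsup_n\log\|X_n-X_\infty\|/\log n=\gamma-1$ almost surely.

\emph{(c)} The conditions of Theorem~\ref{thm:clt} hold if and only if either $\gamma<1/2$, or $\gamma=1/2$ and $p>2e$.
\end{corollary}

\begin{proof}
We show that
\begin{equation}\label{eq:crit}
  \|X_\infty^s\|<\infty\text{ a.s.}\quad\Longleftrightarrow\quad s>\gamma,\ \text{ or }\ s=\gamma\text{ and }\rho^p>e .
\end{equation}
Let $\theta=\min(\rho^p,e)$. By~\eqref{eq:gem}, $V(u):=-\theta\log X_\infty(u)-|u|\log\theta$ is a branching random walk with time
parameter $|u|$, and $W_k:=\sum_{|u|=k}e^{-V(u)}$ is its additive martingale. The points $X_\infty(u)$, $|u|=1$, have intensity $dx/x$
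on $(0,1)$. Hence the random walk $(Z_k)$ in the many-to-one formula has steps distributed as $\zeta-\log\theta$, with $\zeta$
standard exponential. Note that $W_1$ is bounded, and that so is $\sum_{|u|=1}V(u)^+e^{-V(u)}$ if $\theta=e$. If $\theta<e$, then
$W_k$ has a positive limit by Biggins' theorem; see~\cite{Lyons}. If $\theta=e$, then $\sqrt k\,W_k$ converges in probability to a
positive limit~\cite[Theorem~1.1]{AS}. In both cases $\sum_kW_k=\infty$ almost surely.

If $\rho^p\le e$, then $\|X_\infty^\gamma\|^p=\sum_kW_k=\infty$, whereas $E\|X_\infty^s\|^p=\sum_k(\gamma/s)^k<\infty$ for $s>\gamma$.

If $\rho^p>e$, then $\rho^{|u|}X_\infty(u)^\gamma=\rho^{-V(u)}$. A nonnegative martingale is almost surely bounded, so
$\inf_uV(u)>-\infty$. This settles $s=\gamma$ for $p=\infty$. For finite $p$ we use the usual barrier argument, compare~\cite{BK}. The
sum of $\rho^{-pV(u)}$ over the nodes $u$ whose prefixes all satisfy $V\ge-L$ has mean
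\begin{equation*}
  \sum_{k\ge0}E\Bigl[e^{-(p\log\rho-1)Z_k};\ \min_{i\le k}Z_i\ge-L\Bigr].
\end{equation*}
This is finite for each $L$, because $p\log\rho>1$ and the centred walk spends expected time $O((1+L+y)^2)$ in $[-L,y]$ before it
first falls below $-L$. Finally, if $\rho^{|u|}X_\infty(u)^s$ were bounded for some $s<\gamma$, then
$V(u)\ge\varepsilon|u|-L$ for all $u$, with $\varepsilon=\gamma/s-1$ and some $L\in\bN$. But the sum of $e^{-V(u)}$ over the nodes
that satisfy this inequality has the finite mean $\sum_kP(Z_k\ge\varepsilon k-L)$, which contradicts $\sum_kW_k=\infty$. This
proves~\eqref{eq:crit}.

Parts (a) and (c) now follow from Corollary~\ref{cor:weights}. So does the upper bound in (b), since
$\|X_\infty1\{X_\infty\le x\}\|\le x^\beta\|X_\infty^{1-\beta}\|$. For the lower bound let $1-\gamma<\beta<1/2$. On the event that
$\|\Delta_n\|=O(n^{-\beta})$, Theorem~\ref{thm:as} and~\eqref{eq:jensen} give $\|X_\infty1\{X_\infty\le x\}\|=O(x^\beta)$. A dyadic
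decomposition then shows that $\|X_\infty^s\|<\infty$ for $1-\beta<s<\gamma$. By~\eqref{eq:crit} and the zero-one law this event
has probability zero.
\end{proof}

Without weights the trees thus converge in $\ell^p$ exactly for $p>1$, and the central limit theorem holds exactly for $p>2$. The
case $p=2$ contains the convergence of $\sum_uX_n(u)^2$ that underlies the result on the Wiener index in~\cite{GM}. For the weighted
supremum norm the two conditions are $\rho\le e^{1/e}$ and $\rho\le e^{1/(2e)}$.

Two questions remain open. For intermediate normalizations such as $\sqrt{n/\log n}$, Theorem~\ref{thm:size} gives the exact order
in probability, but Proposition~\ref{prop:block} determines the almost sure order only up to a factor $\sqrt{\log\log n}$. We also
do not know whether $X_\infty^{1/2}\in\bL$ implies $G\in\bL$ for every lattice norm.

\end{document}
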